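\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{The threshold for missing a connected partition at a cut vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delete a cut vertex from a connected $n$-vertex graph and let $c$ count the vertices outside the two largest components. We prove that if $c\geq\log n\,(\log\log n)^{1+\varepsilon}$ and $n$ is large, then the graph is missing a connected partition of some type, and so is not $e$-positive. This applies to the cases not covered by a theorem of Tom, where the previous bound on $c$ was of order $\sqrt n$. Spiders with three or four legs show that $1+\varepsilon$ cannot be replaced by $1-\varepsilon$. We deduce that every $e$-positive tree has a path through all but $O(n\log\log n/\log n)$ of its vertices. We also show that the shortest leg of an $e$-positive spider has length less than $500$.
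\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

A basic question in graph partitioning is whether a graph can be cut into connected pieces of prescribed sizes. If $G$ has $n$ vertices and $\lambda$ is an integer partition of $n$, such a decomposition with sizes $\lambda_1,\ldots,\lambda_\ell$ is called a \emph{connected partition of type $\lambda$}. Graphs that have one of every type are called \emph{arbitrarily partitionable}. Their study goes back to Barth, Baudon, and Puech \cite{BBP} and to Hor\v{n}\'ak and Wo\'zniak \cite{HW}.

The same graphs arise in algebraic combinatorics. Stanley's \emph{chromatic symmetric function} \cite{Stanley} is
\begin{equation*}
X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
\end{equation*}
where $\kappa$ runs over the proper colourings of $G$ by positive integers. The graph is \emph{$e$-positive} if $X_G$ has no negative coefficient in the basis of elementary symmetric functions $e_\lambda$. The link between the two subjects is due to Wolfgang.

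\begin{lemma}\label{lem:wolfgang}\cite[Proposition 1.3.3]{Wolfgang}
Every connected $e$-positive graph is arbitrarily partitionable.
\end{lemma}

This has been the main tool in work on a conjecture of Dahlberg, She, and van Willigenburg, which Li \cite{Li} has verified up to $21$ vertices.

\begin{conjecture}\label{conj:four}\cite{DSvW}
Every $e$-positive tree has maximum degree at most $3$.
\end{conjecture}

Suppose that deleting a cut vertex from a connected graph $G$ leaves at least three components. Let $a\geq b$ be the orders of the two largest, and let $c$ be the total order of the others. Bounds on the number of components in an arbitrarily partitionable graph were given by Dahlberg, She, and van Willigenburg \cite{DSvW} and by Zheng \cite{Zheng}. Tom obtained the following result, which for trees also appears in work of Barth and Fournier \cite{BF}.

\begin{theorem}\label{thm:tom1}\cite[Theorem 1.5]{Tom}
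If $G$ is arbitrarily partitionable, then the orders of the components are either $(a,b,c)$ or $(a,b,c-1,1)$.
\end{theorem}

Both shapes occur, so the remaining question is which orders are possible. Barth, Fournier, and Ravaux \cite{BFR} constructed arbitrarily partitionable trees in which $c$ is as large as desired. In the other direction, most of Tom's proof is devoted to the following bound.

\begin{theorem}\label{thm:tom2}\cite[Theorem 3.2, Parts (1) and (3)]{Tom}
Let $c\geq2$. If $b\leq 2c-2$ or $2c\leq b\leq c^2/2$, then $G$ is missing a connected partition of some type.
\end{theorem}

Apart from the case $b=2c-1$, this forces $c<\sqrt n$ in an arbitrarily partitionable graph. Our main result shows that the true threshold is $\log n\,(\log\log n)^{1+o(1)}$.

\begin{theorem}\label{thm:main}
Fix $0<\varepsilon<1$.
\begin{enumerate}
\item Let $n$ be sufficiently large. If a connected $n$-vertex graph has a cut vertex with
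\begin{equation*}
c\geq\log n\,(\log\log n)^{1+\varepsilon},
\end{equation*}
then it is missing a connected partition of some type $\lambda\vdash n$, and hence is not $e$-positive.
\item For every sufficiently large $c$ and each of the shapes $(a,b,c)$ and $(a,b,c-1,1)$, there is an arbitrarily partitionable tree with a cut vertex of that shape whose order $n$ satisfies $c\geq\log n\,(\log\log n)^{1-\varepsilon}$.
\end{enumerate}
\end{theorem}

Because Part (1) allows three components, it applies at every vertex of degree at least $3$ in a tree. This has a global consequence.

\begin{theorem}\label{thm:path}
Every arbitrarily partitionable $n$-vertex tree, and in particular every $e$-positive one, has a path containing all but $O(n\log\log n/\log n)$ of its vertices.
\end{theorem}

We do not settle Conjecture \ref{conj:four}. Theorems \ref{thm:main} and \ref{thm:path} restrict the shape of a counterexample, and Part (2) of Theorem \ref{thm:main} shows that Lemma \ref{lem:wolfgang} cannot give a substantially better bound on $c$. For \emph{spiders}, the trees with exactly one vertex of degree at least $3$, we can go past this barrier by estimating a coefficient directly. Tom \cite[Theorems 1.5 and 1.6]{Tom} showed that an $e$-positive spider has only three legs, and we bound the shortest of them by an absolute constant.

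\begin{theorem}\label{thm:spider}
A spider with three legs, each of length at least $500$, is not $e$-positive.
\end{theorem}

\section{Background}\label{section:background}

All graphs are finite and simple, and the \emph{order} of a graph is its number of vertices. We write $P_n$ for the path of order $n$. The spider $S(\mu_1,\ldots,\mu_k)$ consists of a \emph{centre} joined to one end of each of $k$ disjoint paths of orders $\mu_1,\ldots,\mu_k$. These paths are its \emph{legs} and the $\mu_i$ are their \emph{lengths}.

We write $\lambda\vdash n$ if $\lambda=(\lambda_1\geq\cdots\geq\lambda_\ell)$ is a list of positive integers, its \emph{parts}, with sum $n$. We often regard $\lambda$ as a multiset. A \emph{composition} is such a list in any order, and a \emph{rearrangement} of $\lambda$ is a composition $\alpha$ with the same multiset of parts. Its \emph{partial sums} are the numbers $\alpha_1+\cdots+\alpha_i$ with $1\leq i<\ell$. The \emph{balanced} partition of $n$ with $\ell$ parts is the one whose parts all equal $\lfloor n/\ell\rfloor$ or $\lceil n/\ell\rceil$.

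\begin{definition}
A \emph{connected partition} of a graph $G$ is a partition of its vertex set into \emph{blocks} that each induce a connected subgraph. Its \emph{type} is the multiset of block sizes. If some $\lambda\vdash|V(G)|$ is not the type of any connected partition, then $G$ is \emph{missing} that type. Otherwise $G$ is \emph{arbitrarily partitionable}.
\end{definition}

\begin{example}\label{ex:gcd}
The spider $S(a,b,1)$ is arbitrarily partitionable if and only if $a+1$ and $b+1$ are coprime \cite{BBP,HW}. For instance, $S(5,2,1)$ is missing the type $(3,3,3)$.
\end{example}

Logarithms are natural and all implied constants are absolute. We write $x\bmod m$ for the least nonnegative residue of $x$, and $\|x\|_m$ for the distance from $x$ to the nearest multiple of $m$. The letter $p$ always denotes a prime. Let $\pi(y)$ be the number of primes $p\leq y$ and let $\Pi(y)$ be their product. We use the classical estimates of Chebyshev and Mertens \cite[Chapter 2]{MV}: for large $y$,
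\begin{gather*}
\Pi(y)\geq e^{y/2},\qquad \pi(y)=O(y/\log y),\qquad \log\lcm(1,2,\ldots,\lfloor y\rfloor)=O(y),\\
\sum_{p\leq y}\frac1p=\log\log y+\text{constant}+O(1/\log y).
\end{gather*}

\section{Proof of main result}\label{section:main}

Our notation follows \cite{Tom}.

\begin{notation}\label{notation}
The graph $G$ is connected of order $n$, and has a cut vertex whose deletion leaves at least three components. The two largest have orders $a\geq b$ and the others have total order $c$, so that $n=a+b+c+1$. We put $I=\{b+1,\ldots,b+c\}$.
\end{notation}

We will prove Theorem \ref{thm:main} in the following more precise form.

\begin{theorem}\label{thm:main2}
The following hold for every sufficiently large integer $c$.
\begin{enumerate}
\item If $G$ is as in Notation \ref{notation} and is arbitrarily partitionable, then
\begin{equation*}
\log n\geq\frac{c}{\log c\,(\log\log c)^{11}}.
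\end{equation*}
\item There is an integer $z\geq4c^3$ with
\begin{equation*}
\log z=O\left(\frac{c\log\log c}{\log c}\right)
\end{equation*}
such that $S(z,z-c,c)$ and $S(z,z-c,c-1,1)$ are arbitrarily partitionable.
\end{enumerate}
\end{theorem}

Here is the plan. For Part (1), we first show that for each $m$ slightly larger than $c$, one of $a$ and $b$ has a small residue modulo $m$ (Lemma \ref{lem:residue}). We then combine these conditions, three at a time, to show that $2a$ or $2b$ lies within $8c$ of a multiple of $Q$ for larger and larger moduli $Q$ (Lemmas \ref{lem:glue} to \ref{lem:second}). This forces $n$ to be large. Next we prove Theorems \ref{thm:path} and \ref{thm:spider}. For Part (2), we give congruence conditions on $z$ that make both spiders arbitrarily partitionable (Proposition \ref{prop:has}), and find a small solution by the pigeonhole principle.

\begin{remark}
An arbitrarily partitionable graph with $c\geq2$ has $n<b(b+1)$ by \cite[Lemma 3.12]{Tom}. So for large $c$, Part (1) extends the range $b\leq c^2/2$ of Theorem \ref{thm:tom2} to $b\leq\exp\left(c/(\log c)^{1+\varepsilon}\right)$, and Part (2) shows that it does not extend to $b\leq\exp\left(c/(\log c)^{1-\varepsilon}\right)$.
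\end{remark}

Our missing types come from a special case of an observation of Tom.

\begin{lemma}\label{lem:partsums}\cite[Lemma 3.7]{Tom}
Let $G$ be as in Notation \ref{notation} and let $\lambda\vdash n$ have all parts at least $c+1$. If $G$ has a connected partition of type $\lambda$, then some rearrangement of $\lambda$ has no partial sum in $I$.
\end{lemma}

\begin{proof}
No block fits inside one of the small components, so they all lie in the block of the cut vertex. List first the blocks contained in the component of order $b$, then the block of the cut vertex, then the rest. The running total jumps from at most $b$ to at least $b+c+1$.
\end{proof}

From here to the end of the proof of Part (1), we assume that \emph{$G$ is as in Notation \ref{notation}, that $G$ is arbitrarily partitionable, and that $c\geq500$.} In this range, the proof of Theorem \ref{thm:tom2} in \cite{Tom} does not use a computer.

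\begin{lemma}\label{lem:square}
We have $b>c^2/2$, and hence $n>c^2$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:tom2}, we need only exclude $b=2c-1$. In that case $n\geq5c-1$, so $\ell=\lfloor n/(c+1)\rfloor\geq4$. The parts of the balanced partition of $n$ with $\ell$ parts lie between $c+1$ and $\frac54(c+1)+1\leq\frac{3c-1}2$. Any two of them have their sum in $I=\{2c,\ldots,3c-1\}$, contrary to Lemma \ref{lem:partsums}.
\end{proof}

The next lemma is an analogue of the coprimality condition in Example \ref{ex:gcd}. It is related to the residue tests of Zheng \cite[Section 3]{Zheng}, and balanced partitions are used in a similar way in \cite{DSvW,Tom,Zheng}.

\begin{lemma}\label{lem:residue}
For every integer $m\geq c+2$, there is $x\in\{a,b\}$ with $x\bmod m<m-c$.
\end{lemma}

\begin{proof}
Suppose not. Then $a+i=tm$ and $b+j=sm$ for some $1\leq i,j\leq c$ and $s,t\geq1$. Putting $\ell=s+t$ and $\delta=c+1-i-j$, we have $n=\ell m+\delta$ and $|\delta|\leq c-1$. Let $\lambda$ be the balanced partition of $n$ with $\ell$ parts. Since $n>c^2$, we have
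\begin{equation*}
\ell\leq\frac{n+c-1}{c+2}\leq\frac n{c+1},
\end{equation*}
so all parts of $\lambda$ are at least $c+1$. The differences between the parts and $m$ are all nonnegative or all nonpositive, and they add up to $\delta$. Hence the sum of any $s$ parts lies between $sm=b+j$ and $sm+\delta=b+c+1-i$. Both of these numbers are in $I$, contrary to Lemma \ref{lem:partsums}.
\end{proof}

\begin{example}
To see the argument on a small scale, take $(a,b,c)=(41,26,3)$ and $m=7$, which divides both $a+1$ and $b+2$. Then $\lambda$ consists of one $8$ and nine $7$'s. Any four parts add up to $28$ or $29$, and $I=\{27,28,29\}$, so this type is missing.
\end{example}

The rest of the proof of Part (1) is arithmetic.

\begin{definition}
Let $x\in\{a,b\}$. A positive integer $Q$ is \emph{$x$-good} if $\|2x\|_Q<8c$. It is \emph{good} if it is $a$-good or $b$-good.
\end{definition}

Every divisor of an $x$-good number is $x$-good. We can also pass to certain multiples.

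\begin{lemma}\label{lem:glue}\leavevmode
\begin{enumerate}
\item If $Q_1,\ldots,Q_s$ are $x$-good and have a common divisor that is at least $16c$, then $\lcm(Q_1,\ldots,Q_s)$ is $x$-good.
\item Let $p_1,p_2,p_3$ be distinct primes dividing $Q$, with $Q\geq16c\,p_ip_j$ for all $i\neq j$. If $Q/p_1$, $Q/p_2$, and $Q/p_3$ are good, then $Q$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $2x\equiv r_i\pmod{Q_i}$ with $|r_i|<8c$. The $r_i$ are congruent modulo the common divisor and differ by less than $16c$, so they are equal. Thus every $Q_i$ divides $2x-r_1$. For (2), two of the three numbers, say $Q/p_i$ and $Q/p_j$, are $x$-good for the same $x$. They have the common divisor $Q/(p_ip_j)\geq16c$ and their least common multiple is $Q$, so (1) applies.
\end{proof}

We now produce our first good numbers. Let $L=240!$.

\begin{lemma}\label{lem:base}
For every integer $t\geq0$, every positive multiple $Q$ of $30^tL$ with $Q<240\cdot2^tc$ is good.
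\end{lemma}

\begin{proof}
Every $Q<16c$ is good. Suppose next that $16c\leq Q<240c$, and let $k=\lfloor Q/(c+2)\rfloor$, so that $3\leq k\leq240$. For each $j\in\{k-2,k-1,k\}$, the number $m=Q/j$ is an integer and is at least $c+2$. Lemma \ref{lem:residue} gives $x_j\in\{a,b\}$ with $x_j\bmod m<m-c$. Multiplying by $j$, we get
\begin{equation*}
(jx_j)\bmod Q<Q-jc<(k+1)(c+2)-(k-2)c=3c+2k+2\leq4c.
\end{equation*}
There are two indices $j>j'$ with $x_j=x_{j'}=x$, and subtracting gives $\|(j-j')x\|_Q<4c$. As $j-j'$ is $1$ or $2$, it follows that $\|2x\|_Q<8c$.

This proves the lemma whenever $Q<240c$, and in particular for $t=0$. If $Q\geq240c$, then $Q/2$, $Q/3$, and $Q/5$ are multiples of $30^{t-1}L$ that are less than $240\cdot2^{t-1}c$. They are good by induction on $t$, so $Q$ is good by Lemma \ref{lem:glue}(2).
\end{proof}

\begin{lemma}\label{lem:first}
There is an absolute constant $y_0$ with the following property. If $d$ is a positive integer, $y\geq y_0$, and $dy^{10}\leq c$, then $d\,\Pi(y)$ is good.
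\end{lemma}

\begin{proof}
Choose the integer $t$ with $y^2\leq2^t<2y^2$. Since $30<2^{4.91}$, we have $30^tL\leq y^{10}$ once $y_0$ is large enough. Hence $D=30^tLd$ is at most $c$. It suffices to show that $DR$ is good for every divisor $R$ of $\Pi(y)$, and we use induction on $R$.

If $DR<16cy^2$, then $DR$ is good by Lemma \ref{lem:base}. Otherwise $R>y^2$, so $R$ has three distinct prime factors $p_1,p_2,p_3\leq y$. Each $DR/p_i$ is good by induction, and $DR\geq16cy^2\geq16c\,p_ip_j$, so $DR$ is good by Lemma \ref{lem:glue}(2).
\end{proof}

\begin{remark}
Taking $d=1$ already shows that $\log n$ is at least a constant times $c^{1/10}$. The loss in the exponent comes from handling all the primes at once. We recover it by placing a single large prime in $d$ and then combining the conclusions for different primes. We will do this twice.
\end{remark}

\begin{lemma}\label{lem:second}
There is an absolute constant $K_0$ with the following property. Let $d$ be a positive integer with $K=c/d\geq K_0$, and let $2\leq w\leq K/(3\log K)^{10}$. Then $\Pi(w)$ has a divisor $D\geq\Pi(w)^{1/2}$ such that $dD$ is good.
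\end{lemma}

\begin{proof}
Let $y=3\log K$. If $K_0$ is large enough, then $y\geq y_0$ and $\Pi(y)\geq K^{3/2}\geq16K$. For every prime $p\leq w$ we have $dpy^{10}\leq c$, so by Lemma \ref{lem:first} the number $dp\,\Pi(y)$ is $x_p$-good for some $x_p\in\{a,b\}$. Choose $x\in\{a,b\}$ so that the product $D$ of the primes $p\leq w$ with $x_p=x$ is at least $\Pi(w)^{1/2}$. The corresponding numbers $dp\,\Pi(y)$ have the common divisor $d\,\Pi(y)\geq16c$. By Lemma \ref{lem:glue}(1), their least common multiple $dD\,\Pi(y)$ is $x$-good, and so is its divisor $dD$.
\end{proof}

\begin{proof}[Proof of Part (1) of Theorem \ref{thm:main2}]
Let
\begin{equation*}
w=14\log c,\qquad K_1=\tfrac1{10}\log c\,(\log\log c)^{11},\qquad y=c/K_1.
\end{equation*}
The function $K/(3\log K)^{10}$ is increasing for $K\geq e^{10}$, and its value at $K_1$ is asymptotic to a positive constant times $\log c\,\log\log c$. So for large $c$, Lemma \ref{lem:second} applies with this $w$ and with $d=p$, for every prime $p\leq y$. It gives $x_p\in\{a,b\}$, an integer $r_p$ with $|r_p|<8c$, and a divisor $D_p\geq\Pi(w)^{1/2}$ of $\Pi(w)$, such that
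\begin{equation}\label{eq:divides}
pD_p\ \text{ divides }\ 2x_p-r_p.
\end{equation}

We claim that for each $x\in\{a,b\}$, the primes with $x_p=x$ give at most two values of $r_p$. Suppose that three such primes give distinct values, and let $D,D',D''$ be their divisors of $\Pi(w)$. By \eqref{eq:divides}, the greatest common divisor of any two of these divides a nonzero integer of absolute value less than $16c$. Therefore
\begin{equation*}
\Pi(w)\geq\lcm(D,D',D'')\geq\frac{DD'D''}{(16c)^3}\geq\frac{\Pi(w)^{3/2}}{(16c)^3},
\end{equation*}
so $\Pi(w)\leq(16c)^6$. For large $c$ this contradicts $\Pi(w)\geq e^{w/2}=c^7$, which proves the claim.

Thus $2x_p-r_p$ takes at most four values. By Lemma \ref{lem:square}, each of them is positive and less than $3n$. By \eqref{eq:divides}, their product is divisible by every prime $p\leq y$. Hence $(3n)^4\geq\Pi(y)\geq e^{y/2}$, and for large $c$ we obtain
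\begin{equation*}
\log n\geq\frac y8-\log3\geq\frac y{10}=\frac c{\log c\,(\log\log c)^{11}}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Part (1) of Theorem \ref{thm:main}]
The lower bound just proved is an increasing function of $c$ for large $c$. At $c=\log n\,(\log\log n)^{1+\varepsilon}$ it is asymptotic to
\begin{equation*}
\log n\cdot\frac{(\log\log n)^{\varepsilon}}{(\log\log\log n)^{11}},
\end{equation*}
which exceeds $2\log n$ for large $n$. So the graph is not arbitrarily partitionable, and by Lemma \ref{lem:wolfgang} it is not $e$-positive.
\end{proof}

To find a long path in a tree, we combine this with the standard upper bound sieve.

\begin{theorem}\label{thm:sieve}\cite[Chapter 3]{MV}
Let $\mathcal P$ be a set of primes that are at most $\sqrt H$, and fix one residue class modulo each of them. Among any $H$ consecutive integers, the number that avoid all of these classes is $O\big(H\prod_{p\in\mathcal P}(1-1/p)\big)$.
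\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Let $T$ be an arbitrarily partitionable tree of large order $n$, and let $v$ be a centroid, so that every component of $T\setminus v$ has order at most $n/2$. Walk from $v$ into each of the two largest components, always entering a largest component ahead, until a leaf is reached. This gives a path $v_1,\ldots,v_q$. If $v_i\neq v$, then the component of $T\setminus v_i$ containing $v$ has order at least $n/2$, so it is the largest. Hence at each of its internal vertices, the path enters the two largest components.

Let $W_i$ consist of $v_i$ and the components of $T\setminus v_i$ that do not meet the path. These sets partition $V(T)$, and $|W_i|\leq(\log n)^2$ by Part (1) of Theorem \ref{thm:main}. Let $Z$ be the set of integers in $\{1,\ldots,n\}$ that are not of the form $|W_1|+\cdots+|W_i|$. Then $|Z|=n-q$ is the number that we must bound.

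Let $\mathcal P$ be the set of primes with $(\log n)^2<p\leq n^{1/4}$. For $p\in\mathcal P$, put $r_p=n\bmod p$ and take a connected partition of type $(p+r_p,p,\ldots,p)$. Every block is larger than every $W_i$, so a block that meets $W_i$ contains $v_i$. Thus each block is a union of consecutive sets $W_i$. Let $s_p$ be the total size of the blocks preceding a block of size $p+r_p$. Then $Z$ contains no multiple of $p$ that is at most $s_p$. With the possible exception of $s_p+r_p$, it contains no integer greater than $s_p$ that is congruent to $n$ modulo $p$.

Discard these at most $n^{1/4}$ exceptions from $Z$, and cut $\{1,\ldots,n\}$ after each $s_p$. On each of the at most $n^{1/4}+1$ resulting intervals, what remains of $Z$ avoids one residue class modulo every $p\in\mathcal P$. We apply Theorem \ref{thm:sieve} to each interval, first extending it to length $\lceil\sqrt n\rceil$ if it is shorter. The total length is $O(n)$, so by Mertens' estimate,
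\begin{equation*}
|Z|\leq n^{1/4}+O\Big(n\exp\Big(-\sum_{p\in\mathcal P}\frac1p\Big)\Big)=O\left(\frac{n\log\log n}{\log n}\right).\qedhere
\end{equation*}
\end{proof}

We turn to the $e$-positivity of spiders. The point is that a coefficient is already negative when \emph{almost} every rearrangement has a partial sum in $I$. We use Stanley's formula for paths \cite[Proposition 5.3]{Stanley}, written as a sum over the compositions $\alpha$ of $n$, and Zheng's formula for three-legged spiders \cite[Lemma 4.4]{Zheng}:
\begin{align}
X_{P_n}&=\sum_{\alpha}\alpha_1(\alpha_2-1)\cdots(\alpha_\ell-1)\,e_{\alpha_1}\cdots e_{\alpha_\ell},\label{eq:path}\\
X_{S(a,b,c)}&=X_{P_n}+\sum_{i=1}^c\left(X_{P_i}X_{P_{n-i}}-X_{P_{b+i}}X_{P_{n-b-i}}\right).\label{eq:spider}
\end{align}
We also use the following bound \cite[Theorems 2.1 and 2.10]{JLR}, valid for a hypergeometric random variable $Y$ and any $\Delta>0$:
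\begin{equation}\label{eq:tail}
\Pr\big(|Y-\mathbb EY|\geq\Delta\big)\leq2\exp\left(-\frac{\Delta^2}{2(\mathbb EY+\Delta/3)}\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:spider}]
Suppose that $S(a,b,c)$ is $e$-positive, where $a\geq b\geq c\geq500$. Put
\begin{equation*}
m=c+1,\qquad t=\lfloor b/m\rfloor,\qquad h=b+m/2,
\end{equation*}
so that $I$ is the set of integers at distance less than $m/2$ from $h$. Lemmas \ref{lem:wolfgang} and \ref{lem:square} give $b>c^2/2$, so $t\geq m/3$. Let $\ell$ be an integer nearest to $tn/h$. Since $n\geq2h$, we have $\ell\geq2t$. Also $(t+\frac12)m\leq h\leq(t+\frac32)m$. The number $E=tn/\ell$ therefore satisfies
\begin{equation*}
|E-h|\leq\frac h{2\ell}\leq\frac h{4t}\leq0.26m\qquad\text{and}\qquad tm\leq E\leq tm+1.76m.
\end{equation*}
Let $\lambda$ be the balanced partition of $n$ with $\ell$ parts. Its parts equal $\mu$ or $\mu+1$, where $\mu=\lfloor E/t\rfloor$ satisfies $m\leq\mu\leq m+5$.

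In a uniformly random rearrangement of $\lambda$, the first $t$ parts have sum $t\mu+Y$, where $Y$ is hypergeometric with mean $E-t\mu\leq1.76m$. If this sum is not in $I$, then $|Y-\mathbb EY|\geq0.24m$. By \eqref{eq:tail}, this has probability at most
\begin{equation*}
2e^{-m/64}<\frac1{2(m+5)}\leq\frac1{2\mu},
\end{equation*}
where we used $m\geq501$. So if $\lambda$ has $R$ rearrangements, then at least $(1-\frac1{2\mu})R$ of them have a partial sum in $I$.

Let $W=\prod_i(\lambda_i-1)$, and use \eqref{eq:path} to extract the coefficient of $e_\lambda$ in \eqref{eq:spider}. Each rearrangement contributes at most $\frac\mu{\mu-1}W$ to $X_{P_n}$. The products $X_{P_i}X_{P_{n-i}}$ contribute nothing, because all parts exceed $c$. A rearrangement with partial sum $b+i$ splits there into two compositions, and so contributes at least $(1+\frac1\mu)^2W$ to $X_{P_{b+i}}X_{P_{n-b-i}}$. The coefficient is thus at most
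\begin{equation*}
RW\left(\frac\mu{\mu-1}-\Big(1-\frac1{2\mu}\Big)\Big(1+\frac1\mu\Big)^2\right)=RW\left(\frac1{\mu-1}-\frac3{2\mu}+\frac1{2\mu^3}\right)<0,
\end{equation*}
a contradiction.
\end{proof}

It remains to show that our threshold is sharp. The proof below reduces to partitions with almost all parts equal. Reductions of this kind were used for spiders in \cite{BBP,BF}.

\begin{proposition}\label{prop:has}
Let $c\geq2$ and $z\geq4c^3$ be integers, and write $u(m)=(-c)\bmod m$. Suppose that
\begin{equation}\label{eq:condition}
\|z\|_m<\max(1,u(m))\qquad\text{for all }1\leq m<2c.
\end{equation}
Then $S(z,z-c,c)$ and $S(z,z-c,c-1,1)$ are arbitrarily partitionable.
\end{proposition}

\begin{example}
For $c=2$, condition \eqref{eq:condition} says that $6$ divides $z$, so the four-legged spiders belong to Tom's family $S(6k,6k-2,1,1)$ \cite[Proposition 3.18]{Tom}. For $c=3$, it says that $12$ divides $z$ and $z\equiv0,\pm1\pmod5$. Thus $S(144,141,2,1)$ is arbitrarily partitionable. The freedom modulo large primes is what will let us keep $z$ small.
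\end{example}

\begin{proof}[Proof of Proposition \ref{prop:has}]
We treat both spiders together. Let $a=z$, $b=z-c$, and $\lambda\vdash2z+1$. We may assume that $\lambda\neq(1,\ldots,1)$.

Suppose that some parts of $\lambda$ have total $c-g$, where $1\leq g\leq c$, and cut paths of these orders from the end of the third leg. The remaining parts form a partition $\nu\vdash a+b+g+1$. Let $m$ be its largest part, and let $\nu'$ be $\nu$ with one copy of $m$ removed. It suffices to find a submultiset of $\nu'$ whose sum $s$ satisfies
\begin{equation}\label{eq:window}
b+g+1-m\leq s\leq b.
\end{equation}
Indeed, we can cut these parts from the end of the leg of length $b$. The other parts of $\nu'$ have sum at most $a$, so we can cut them from the end of the leg of length $a$. What is left is a connected set of order $m$ containing the centre.

\medskip
First suppose that $\lambda$ has largest part $m\geq2c$. Take $g=c$ and $\nu=\lambda$, so that \eqref{eq:window} reads $z+1-m\leq s\leq z-c$. Starting from $0$, add parts of $\nu'$ one at a time until the sum $s$ is at least $z+1-m$. Each step is at most $m$, so $s\leq z$. If $s\leq z-c$, we are done. Otherwise the unused parts of $\nu'$ have sum $2z+1-m-s$, which lies between $z+1-m$ and $z+c-m\leq z-c$, and we use those instead.

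\medskip
Now suppose that all parts of $\lambda$ are less than $2c$. There are more than $z/c\geq4c^2$ parts, so some value $\mu$ occurs more than $2c$ times. For the third leg, select $\lfloor(c-1)/\mu\rfloor$ copies of $\mu$, and then keep selecting parts for as long as the total can be kept at most $c-1$. With $g$ and $\nu=(\nu_1\geq\cdots\geq\nu_\ell)$ as above, every part of $\nu$ is at least $g$, the value $\mu$ occurs more than $c$ times in $\nu$, and
\begin{equation}\label{eq:g}
g\leq1+\big((c-1)\bmod\mu\big)=\mu-u(\mu).
\end{equation}
Assume for a contradiction that no submultiset of $\nu'$ satisfies \eqref{eq:window}.

Call a sum of $t$ parts a \emph{$t$-sum}. Every $t$-sum of $\nu'$ is either at most $b+g-m$ or at least $b+1$. Exchanging one part for another changes a sum by at most $m-g$, so for each $t$ the same alternative holds for all $t$-sums of $\nu'$. The first holds for $t=0$ and the second for $t=\ell-1$. Let $t$ be least such that the second holds. Any $t$-sum of $\nu$ is at least the smallest $t$-sum of $\nu'$, and is at most $m$ plus a $(t-1)$-sum of $\nu'$. Hence all $t$-sums of $\nu$ lie in $[b+1,b+g]$. Taking complements, all $(\ell-t)$-sums of $\nu$ lie in $[a+1,a+g]$.

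Since the parts are less than $2c$ and $a\geq b\geq2c^2$, both $t$ and $\ell-t$ are at least $c$. The largest and smallest $t$-sums of $\nu$ differ by
\begin{equation*}
\sum_{i=1}^{\min(t,\ell-t)}(\nu_i-\nu_{\ell+1-i})\leq g-1<c.
\end{equation*}
The terms are weakly decreasing nonnegative integers, so $\nu_c=\nu_{\ell+1-c}$. Fewer than $c$ parts are larger than this common value and fewer than $c$ are smaller, so it equals $\mu$. It follows that the $t$ largest parts are at least $\mu$ and the $t$ smallest are at most $\mu$, and likewise for $\ell-t$. Therefore
\begin{equation}\label{eq:multiples}
b+1\leq t\mu\leq b+g\qquad\text{and}\qquad a+1\leq(\ell-t)\mu\leq a+g.
\end{equation}

Suppose that $u=u(\mu)>0$. By \eqref{eq:condition}, we have $z\equiv r\pmod\mu$ with $|r|<u$. If $r\geq0$, then $a\bmod\mu=r<u$. If $r<0$, then $b\bmod\mu=r+u<u$. Since $g\leq\mu-u$ by \eqref{eq:g}, one of the two intervals in \eqref{eq:multiples} contains no multiple of $\mu$, which is a contradiction.

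Finally, suppose that $u(\mu)=0$. Then $\mu$ divides $c$ and $z$, and so it divides $a$ and $b$. As $g\leq\mu$, \eqref{eq:multiples} forces $g=\mu$ and $\ell\mu=a+b+2g$. All parts of $\nu$ are at least $g=\mu$, so $a+b+g+1\geq a+b+2g$. Thus $g=\mu=1$ and every part of $\nu$ is $1$. The parts selected for the third leg were then also $1$'s, so $\lambda=(1,\ldots,1)$, which we excluded.
\end{proof}

We find a small solution of \eqref{eq:condition} by Dirichlet's pigeonhole argument for simultaneous approximation.

\begin{proof}[Proof of Part (2) of Theorem \ref{thm:main2}]
Let $y=c/\log c$ and $U=c/(\log c)^3$. Let $\mathcal M$ be the set of positive integers $m<2c$ such that $m$ has no prime factor greater than $y$, or $u(m)\leq U$. The least common multiple of the integers of the first kind is at most $(2c)^{\pi(y)}$. Any other $m\in\mathcal M$ exceeds $y$, so it has the form $(c+u)/j$ for integers $0\leq u\leq U$ and $1\leq j\leq2\log c$. There are at most $2(U+1)\log c$ of these. Hence $D=4c^3\lcm(\mathcal M)$ satisfies
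\begin{equation*}
\log D=O(c/\log c).
\end{equation*}

For each prime $p$ with $y<p<2c$, let
\begin{equation*}
M_p=p\cdot\lcm(1,2,\ldots,\lfloor2c/p\rfloor)\qquad\text{and}\qquad N_p=\lceil M_p/U\rceil,
\end{equation*}
and let $N$ be the product of the $N_p$. We have $\log N_p=O(\log\log c+c/p)$, so
\begin{equation*}
\log N=O\Big(\pi(2c)\log\log c+c\sum_{y<p<2c}\frac1p\Big)=O\left(\frac{c\log\log c}{\log c}\right).
\end{equation*}
Divide each range $[0,M_p)$ into $N_p$ intervals of length at most $U$. Among the $N+1$ numbers $0,D,2D,\ldots,ND$, there are two whose residues modulo $M_p$ lie in the same interval for every $p$. Their positive difference $z$ is a multiple of $D$ with $4c^3\leq z\leq ND$ and $\|z\|_{M_p}\leq U$ for every $p$. In particular, $\log z$ has the required size.

We check \eqref{eq:condition}. If $m\in\mathcal M$, then $m$ divides $z$. Any other $m<2c$ has a prime factor $p>y$, so $m$ divides $M_p$ and $\|z\|_m\leq U<u(m)$. Proposition \ref{prop:has} now applies.
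\end{proof}

\begin{proof}[Proof of Part (2) of Theorem \ref{thm:main}]
The spiders just constructed have order $n=2z+1$, so $\log n=O(c\log\log c/\log c)$. For large $c$ this gives $\log\log n\leq\log c$, and then
\begin{equation*}
\log n\,(\log\log n)^{1-\varepsilon}=O\left(\frac{c\log\log c}{(\log c)^{\varepsilon}}\right)=o(c).\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP} D. Barth, O. Baudon, and J. Puech, \emph{Decomposable trees: a polynomial algorithm for tripodes}, Discrete Appl. Math. 119 (2002), 205--216.

\bibitem{BF} D. Barth and H. Fournier, \emph{A degree bound on decomposable trees}, Discrete Math. 306 (2006), 469--477.

\bibitem{BFR} D. Barth, H. Fournier, and R. Ravaux, \emph{On the shape of decomposable trees}, Discrete Math. 309 (2009), 3882--3887.

\bibitem{DSvW} S. Dahlberg, A. She, and S. van Willigenburg, \emph{Schur and $e$-positivity of trees and cut vertices}, Electron. J. Combin. 27 (2020), Paper 1.2.

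\bibitem{HW} M. Hor\v{n}\'ak and M. Wo\'zniak, \emph{Arbitrarily vertex decomposable trees are of maximum degree at most six}, Opuscula Math. 23 (2003), 49--62.

\bibitem{JLR} S. Janson, T. \L uczak, and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{Li} E. Y. H. Li, \emph{A quantitative way to $e$-positivity of trees}, arXiv:2503.09484.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory}, Cambridge University Press, 2007.

\bibitem{Stanley} R. P. Stanley, \emph{A symmetric function generalization of the chromatic polynomial of a graph}, Adv. Math. 111 (1995), 166--194.

\bibitem{Tom} F. Tom, \emph{Graphs missing a connected partition}, arXiv:2409.12934.

\bibitem{Wolfgang} H. L. Wolfgang III, \emph{Two interactions between combinatorics and representation theory: monomial immanants and Hochschild cohomology}, Ph.D. thesis, MIT, 1997.

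\bibitem{Zheng} K. Zheng, \emph{On the $e$-positivity of trees and spiders}, J. Combin. Theory Ser. A 189 (2022), 105608; arXiv:2008.05038.

\end{thebibliography}

\end{document}
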